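\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ch}{\mathsf C}
\newcommand{\e}{\mathbf e}
\newcommand{\f}{\mathfrak}
\newcommand{\eps}{\varepsilon}

\title{Unitary Friedberg-Jacquet Periods over the Real Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{\bf Introduction}

Let $V=V_1\oplus V_2$ be an orthogonal decomposition of a Hermitian space over a quadratic extension of local fields, with $a=\dim V_1\le b=\dim V_2$. Fix characters $\mu_1,\mu_2$ of $\U_1$, and write $\widetilde\mu_i(z)=\mu_i(z/\bar z)$. The unitary Friedberg-Jacquet periods of a representation $\pi$ of $\U(V)$ are the elements of
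\[ Lin(\pi)=\Hom_{\U(V_1)\times\U(V_2)}\bigl(\pi,(\mu_1\circ\det)\boxtimes(\mu_2\circ\det)\bigr). \]
Chen and Gan \cite{CG} transferred these periods to unitary Shalika periods by the theta correspondence. Using results of Beuzart-Plessis and Wan (see \cite{BW}), they obtained the following.

\begin{Thm}[Chen-Gan]
Let the field be $p$-adic, let $b-a\le1$, and let $\pi$ be a discrete series representation. If $Lin(\pi)\ne0$, then the L-parameter of $\pi$, with $\widetilde\mu_2$ removed when $b-a=1$, is symplectic with similitude $\widetilde\mu_1\widetilde\mu_2$. For such parameters, nonvanishing is decided by explicit sign conditions, and $\dim Lin(\pi)$ is zero or an explicit power of $2$.
\end{Thm}

This paper solves the problem at a real place, where we can also remove the restrictions on $b-a$ and on $\pi$.

\begin{Thm}\label{T:intro}
Let the extension be $\C/\mathbb R$. Let the signatures $(p_i,q_i)$ of the $V_i$ and the characters $\mu_i$ be arbitrary.
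\begin{enumerate}
\item[(i)] For all $a\le b$ and every $\pi$ in a generic L-packet, in particular every tempered $\pi$, the number $\dim Lin(\pi)$ is zero or a binomial coefficient. It is given in terms of the enhanced L-parameter by Theorem \ref{T:main}.
\item[(ii)] If $b-a\le1$, the same formula holds for every standard module. Hence the symplectic condition and the sign conditions are necessary for all irreducible representations. Moreover
\[ \max_{\pi\ \mathrm{irreducible}}\dim Lin(\pi)=\binom{u+v}{u},\qquad u=\min(p_1,q_2),\quad v=\min(q_1,p_2). \]
\end{enumerate}
\end{Thm}

No regularity of the infinitesimal character is assumed. We do not compute the exact multiplicity of the Langlands quotient of a reducible standard module, we do not treat non-generic parameters when $b-a\ge2$, and we prove nothing new over $p$-adic fields.

The closest earlier results over $\mathbb R$ are these. The discrete spectrum of $L^2$ of a symmetric space is known from \cite{FJ,OM}, and M\oe glin and Renard \cite{MR} placed it in Arthur packets. Sun \cite{S} constructed invariant functionals on cohomologically induced modules. Chaudouard and Chen \cite{CC} study distinction of induced representations at generic values of the inducing parameter. The compact case enters the global work of Leslie, Xiao and Zhang \cite{LXZ}. Binomial multiplicities also occur for unitary periods of $\GL_n(\C)$ \cite{FLO}.

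We borrow several ideas. We put standard modules into families generated by a lowest $K$-type, following Kostant and Vogan. We obtain multiplicities as fibres of one module over the parameter ring, as Beuzart-Plessis \cite{BP} did for Hermitian matrices. That module is computed by a commutative degeneration and the quantization theorem of Teleman and Halpern-Leistner \cite{T,HL}. The condition which appears for $b-a\ge2$ has the form of the alternating condition for theta lifts in \cite{AG,I}, although we make no use of the theta correspondence.

The sections are arranged as follows.
\begin{itemize}
\item \S\ref{S:prelim} describes L-parameters and standard modules.
\item \S\ref{S:main} states the multiplicity formula.
\item \S\ref{S:flags} solves a problem in geometric invariant theory.
\item \S\ref{S:small} deduces the formula for $b-a\le1$.
\item \S\ref{S:general} reduces the general case to that one, by removing lines from $V_2$ one at a time.
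\end{itemize}

\section{\bf Preliminaries}\label{S:prelim}

\subsection{\bf Groups and characters}
Let $V$ have signature $(p,q)$ and dimension $N$, and put $\ell=b-a$. Let $\sigma$ be $1$ on $V_1$ and $-1$ on $V_2$. Choose a $\sigma$-stable orthogonal decomposition $V=V^+\oplus V^-$ into a positive and a negative definite subspace, and let $\theta=\pm1$ on $V^\pm$. We use the complex groups
\[ G=\GL(V),\qquad K=G^\theta,\qquad H=G^\sigma,\qquad J=K\cap H. \]
Write $\f g=\f k\oplus\f p$ and $\f s=\{\xi\in\f p:\sigma\xi=-\xi\sigma\}$. We identify $\f g$ with its dual by the trace form. For a subquotient $U$ of $V$ put $E(U)=\tr(\theta|U)$ and $S(U)=\tr(\sigma|U)$, when these are defined.

Write $\mu_i(z)=z^{m_i}$ and $\chi=\det_{V_1}^{m_1}\det_{V_2}^{m_2}$. Complex conjugation of matrices, in a suitable basis, preserves $\U(V_1)\times\U(V_2)$ and inverts $\chi$. We may therefore assume $m_1\ge m_2$. Put
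\[ c=\frac{m_1+m_2}2,\qquad d=\frac{m_1-m_2}2,\qquad \Ch=\Bigl\{m_2+\frac{\ell+1}2-i:\ 1\le i\le\ell\Bigr\}. \]
We call $\Ch$ the \emph{chain}. A number is \emph{good} if it lies in $m_2+\frac{\ell-1}2+\Z=\frac{N-1}2+\Z$. Square roots of determinants are understood as characters of double covers.

\subsection{\bf Periods and infinitesimal characters}
For a $(\f g,K)$-module $\pi$, or a complex of such, put
\[ \HH_i(\pi)=H_i(\f h,J;\pi\otimes\chi^{-1}). \]
For $\pi$ of finite length, $Lin(\pi)$ means continuous functionals on the Casselman-Wallach globalization. It is the dual of $\HH_0(\pi)$. For $\chi=1$ this is the automatic continuity theorem for symmetric spaces \cite{BD}. For general $\chi$, apply that theorem to $\pi\otimes\rho^\vee$, where $\rho$ is a finite-dimensional representation of $G$ having $\chi$ as an $H$-summand.

Infinitesimal characters are multisets of $N$ complex numbers. Let $\f h_\chi=\{X-\chi(X):X\in\f h\}$.

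\begin{Lem}\label{L:inf}
Suppose that a central element $\zeta$ of $U(\f g)$ vanishes at all infinitesimal characters $\Ch\sqcup\{c\pm\lambda_1,\dots,c\pm\lambda_a\}$. Then $\zeta\in\f h_\chi U(\f g)$, and $\zeta$ kills every $\HH_i(\pi)$.
\end{Lem}

\begin{proof}
Since $H\backslash G$ is affine, the regular functions with $f(hg)=\chi(h)f(g)$ separate the elements of $U(\f g)/\f h_\chi U(\f g)$. They form a sum of irreducible representations with a nonzero $\chi$-equivariant functional.

There is a Borel subgroup $B$ with $HB$ open such that $H$ contains the elements $(t_1,\dots,t_a,u_1,\dots,u_\ell,t_a,\dots,t_1)$ of its torus. Their determinants on $V_1$ and $V_2$ are $\prod t_i$ and $\prod t_i\prod u_i$. The functional is nonzero on the highest weight line. So the highest weight $\lambda$ has $\lambda_i+\lambda_{N+1-i}=2c$ for $i\le a$, and its $\ell$ middle entries equal $m_2$. Thus $\zeta$ kills these functions, and $\zeta\in\f h_\chi U(\f g)$. The last assertion follows by using a projective resolution of $\pi$.
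\end{proof}

\subsection{\bf L-parameters}
For $k\in\frac12\Z$ and $\nu\in\C$ let $\omega_{k,\nu}(z)=z^{k+\nu}\bar z^{\,\nu-k}$, so that $\widetilde\mu_i=\omega_{m_i,0}$. An L-parameter $\phi$ is a sum of $N$ such characters which is stable under $\nu\mapsto-\nu$, and in which $\omega_{k,0}$ has even multiplicity when $k$ is not good. Its infinitesimal character consists of the numbers $k+\nu$. Let $n_k$ be the number of summands with first index $k$, and put
\[ \Sigma(\phi)=\{k\text{ good}:\omega_{k,0}\subset\phi\},\qquad \Lambda(\phi)=\{k\in\Sigma(\phi):n_k\text{ even}\}. \]
A character of the component group is a function $\eta:\Sigma(\phi)\to\{\pm1\}$. Put
\[ e_k=(-1)^{n_{>k}}\eta(k),\qquad \bar e_k=(-1)^{n_k-1}e_k, \]
where a subscript such as ${>}k$ denotes a sum over that range. For good $k\notin\Sigma(\phi)$ with $n_k>0$ we choose $e_k=\pm1$ arbitrarily. One may picture an alternating word of $n_k$ signs, with $e_k$ at the top and $\bar e_k$ at the bottom. We write $\e=(e_k)$, and $\e^k$ for $\e$ with $e_k$ reversed.

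The \emph{block} $k$ is a space of dimension $n_k$ and signature $(p_k,q_k)$. Here $E_k=p_k-q_k$ equals $e_k$ if $n_k$ is odd, and $0$ otherwise. We consider the pairs $(\phi,\eta)$ with $\sum p_k=p$.

The parameter is \emph{generic} if $L(s,\phi,\mathrm{Ad})$ is holomorphic at $s=1$. Tempered parameters are generic. The L-function contains the factors $\Gamma_{\mathbb R}(s-2\nu+\epsilon)$, where $\epsilon\in\{0,1\}$ is congruent to $2k+N$ modulo $2$, and $\Gamma_\C(s-\nu-\nu'+|k-k'|)$. So a generic $\phi$ satisfies:
\begin{gather}
\text{if $\omega_{k,\nu}\subset\phi$ and $k+\nu$ is good, then $\nu=0$;}\label{E:g1}\\
\text{if $\omega_{k,\nu}\oplus\omega_{k',\nu'}\subset\phi$ and $k+\nu+k'+\nu'\in\Z$, then $\nu+\nu'\le|k-k'|$.}\label{E:g2}
\end{gather}

\subsection{\bf Blocks}
Let $D$ be block $k$, with $\f l_k=\f{gl}(D)=\f k_k\oplus\f p_k$ and $r=\lfloor n_k/2\rfloor$. The ring $R_k$ of invariant polynomials on $\f p_k$ is freely generated by the $r$ nontrivial coefficients of the characteristic polynomial. Put $\varrho=\det_{D^+}/\det_{D^-}$. If $n_k$ is even, put
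\[ \Delta_e(\xi)=\det(\xi:D^{-e}\to D^e)\qquad(e=\pm1). \]
The polynomials with $f(g\xi g^{-1})=\varrho(g)^ef(\xi)$ then form the module $R_k\Delta_e$, and $\pm\Delta_+\Delta_-$ is the last generator of $R_k$.

Put $\delta_k=e_k$ if $k$ is good and $n_k$ is even, and $\delta_k=0$ otherwise. Define
\[ Z_k=U(\f l_k)\otimes_{U(\f k_k)}{\det}^k\varrho^{\delta_k/2}. \]
We write $Z_k(e_k)$ to display the sign. Apply Lemma \ref{L:inf}, transposed, to $(\f l_k,\f k_k)$. It shows that the centre of $U(\f l_k)$ acts through $A_k=\C[\nu_1^2,\dots,\nu_r^2]^{S_r}$, with infinitesimal character the roots of
\[ f_k(\lambda)=(\lambda-k)^{n_k-2r}\prod_i\bigl((\lambda-k)^2-\nu_i^2\bigr). \]
Filtering by the degree in $\f p_k$ gives $\gr Z_k=\C[\f p_k]\otimes\det^k\varrho^{\delta_k/2}$ and $\gr A_k=R_k$. By Kostant and Rallis \cite{KR}, $Z_k$ is free over $A_k$, and each fibre has the $K$-types of a principal series.

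The parameter $\phi$ determines a maximal ideal $\f m_k\subset A_k$. It also determines a principal series $I_k$ of the block, induced from the $\omega_{k,\nu_i}$ with $\mathrm{Re}\,\nu$ dominant. We recall from \cite[Ch.~4, 6]{V} that a standard module is generated by any of its lowest $K$-types. If $k\notin\Lambda(\phi)$, then $I_k$ is standard and $\det^k\varrho^{\delta_k/2}$ is a lowest $K$-type. Comparing $K$-types gives $I_k=Z_k/\f m_kZ_k$. If $k\in\Lambda(\phi)$, then $I_k=I_k^+\oplus I_k^-$ is a sum of two standard modules. The summand $I_k^e$ has lowest $K$-type $\det^k\varrho^{e/2}$ and does not contain $\det^k\varrho^{-e/2}$.

\begin{Lem}\label{L:limit}
Let $k\in\Lambda(\phi)$. There are $A_k$-linear homomorphisms $\partial_k:Z_k(-e)\to Z_k(e)$ with symbol $\Delta_e$. The composite $\partial_k\partial_k$ is an element of $\f m_k$ with symbol $\Delta_+\Delta_-$. There is an exact sequence
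\[ 0\to I_k^{-e}\xrightarrow{\ \partial_k\ }Z_k(e)/\f m_kZ_k(e)\to I_k^e\to0, \]
and $I_k^e$ has a finite resolution by direct sums of the $Z_k(\pm1)$.
\end{Lem}

\begin{proof}
The polynomial $\Delta_e$ involves only one of the two abelian summands of $\f p_k$, so it lies in $U(\f l_k)$. Apply it to the generator of $Z_k(e)$ to define $\partial_k$. The composite is an endomorphism of $Z_k(e)$, hence an element $a_r\in A_k$. The surjection $Z_k(e)\to I_k^e$ kills the image of $\partial_k$, so $a_r\in\f m_k$.

Complete $a_r$ to generators $a_1,\dots,a_r$ of $\f m_k$ whose symbols are the generators of $R_k$. The symbols of $a_1,\dots,a_{r-1}$ and $\Delta_e$ form a regular sequence. Hence $C^e=Z_k(e)/(\f m_kZ_k(e)+\partial_kZ_k(-e))$ has a resolution of Koszul type, and the displayed sequence is exact with $C^{\pm e}$ in place of $I_k^{\pm e}$. Finally, $C^{\pm}$ surjects onto $I_k^\pm$, and the middle term has the $K$-types of $I_k^+\oplus I_k^-$. So $C^\pm=I_k^\pm$.
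\end{proof}

\subsection{\bf Standard modules}
Let $F$ be a $\theta$-stable increasing filtration of $V$. Let $Q$ be its stabilizer, with Lie algebra $\f q=\f l\oplus\f u$, and put $L_K=L\cap K$. For an $(\f l,L_K)$-module $Z$, put $Z^\sharp=Z\otimes(\det\f u)^{-1/2}$. Let $\LL(Z)$ be the derived Bernstein functor of $U(\f g)\otimes_{U(\f q)}Z^\sharp$, shifted so that homological degree $\dim(\f u\cap\f k)$ becomes degree $0$. This is normalized cohomological induction. It preserves infinitesimal characters and can be performed in stages \cite{KV}.

Take $F$ with $\gr_kV$ equal to block $k$. For $\Lambda'\subset\Lambda(\phi)$ put
\[ I(\phi,\e;\Lambda')=\LL\Bigl(\bigotimes_{k\in\Lambda'}I_k^{e_k}\otimes\bigotimes_{k\notin\Lambda'}Z_k/\f m_kZ_k\Bigr),\qquad I(\phi,\eta)=I(\phi,\e;\Lambda(\phi)). \]
By Vogan's form of the Langlands classification (\cite[Ch.~6]{V}, \cite[Theorem 11.225]{KV}), $I(\phi,\eta)$ is concentrated in degree $0$ and is a standard module. Its unique irreducible quotients $\pi(\phi,\eta)$ run through the irreducible representations of $\U(V)$. This fixes our normalization of $\eta$. If $\phi$ is generic, then $I(\phi,\eta)$ is irreducible \cite{SV}.

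By Lemma \ref{L:limit}, every $I(\phi,\e;\Lambda')$ is concentrated in degree $0$, and we have an exact sequence
\begin{equation}\label{E:coker}
\bigoplus_{k\in\Lambda(\phi)\setminus\Lambda'}I(\phi,\e^k;\Lambda')\to I(\phi,\e;\Lambda')\to I(\phi,\eta)\to0.
\end{equation}

\section{\bf The Multiplicity Formula}\label{S:main}

\begin{Thm}\label{T:main}
Assume that $\phi$ is generic or that $\ell\le1$. Then $Lin(I(\phi,\eta))=0$ unless the following conditions hold.
\begin{enumerate}
\item One has $\phi=\phi_0\oplus\bigoplus_{t\in\Ch}\omega_{t,0}$, where $\phi_0$ takes values in $\mathrm{GSp}_{2a}(\C)$ with similitude $\widetilde\mu_1\widetilde\mu_2$.
\item The function $\eta$ alternates along $\Ch$, and $n_t$ is odd for every $t\in\Ch$ other than the two end points.
\item For every $\kappa>0$ such that $c+\kappa$ is good and $\omega_{c+\kappa,0}\subset\phi_0$,
\[ \eta(c+\kappa)\,\eta(c-\kappa)=\begin{cases}1&\text{if }\kappa\le d-\ell/2,\\ (-1)^{1+\#(\Ch\cap[c-\kappa,c+\kappa])}&\text{if }\kappa>d-\ell/2.\end{cases} \]
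\end{enumerate}
When they hold,
\[ \dim Lin(I(\phi,\eta))=\binom rj, \]
which is zero unless $0\le j\le r$. Here
\[ r=\lfloor n_c/2\rfloor-\iota,\qquad j=p_1-\sum_{k>c}p_k+\#\{t\in\Ch:t>c,\ \bar e_t=1\}-\iota_+, \]
where $\iota=1$ if $c\in\Lambda(\phi)$, and $\iota_+=1$ if $c\in\Lambda(\phi)$ and $e_c=1$. Otherwise $\iota$ and $\iota_+$ are $0$.
\end{Thm}

In this statement $p_1$ refers to the signature of $V_1$, and the $p_k$ in the sum refer to blocks. We keep this convention below. Condition (1) says that $\phi_0$ is stable under $\omega_{k,\nu}\mapsto\omega_{2c-k,-\nu}$. For a discrete series one has $r=0$, so the multiplicity is at most one.

\begin{Cor}\label{C:all}
Let $\ell\le1$. If $Lin(\pi(\phi,\eta))\ne0$, for any parameter $\phi$, then conditions \textup{(1)} and \textup{(3)} hold. The largest value of $\dim Lin(\pi)$ on irreducible representations is the number $\binom{u+v}u$ of Theorem \ref{T:intro}. It is attained by a tempered representation.
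\end{Cor}

\section{\bf Semistable Flags}\label{S:flags}

\subsection{\bf Filtered objects}
An \emph{object} is a vector space $U$ with the following data:
\begin{itemize}
\item commuting involutions $\theta$ and $\sigma$;
\item an endomorphism $\xi$ which anticommutes with both;
\item an increasing filtration $F$ which is stable under $\theta$ and $\xi$.
\end{itemize}
We write $U_1,U_2$ for the eigenspaces $\sigma=1,-1$, and $\alpha:U_1\to U_2$ for the restriction of $\xi$. A \emph{subobject} is a subspace stable under $\theta,\sigma,\xi$, with the induced filtration. Put
\[ \deg U=\sum_k(k-c)\dim\gr_kU-d\,S(U). \]
Call $U$ \emph{semistable} if $\deg U=0$ and all its subobjects have degree $\ge0$. The dual space becomes an object if we reflect the jumps in $c$ and use $-\sigma^{\mathsf T}$. Duality negates the degree, and so preserves semistability.

For $\kappa>0$, an object \emph{of type $\kappa$} is given by a $\theta$-even map $g:U_2\to U_1$ and a $\theta$-odd map $\alpha:U_1\to U_2$. We require $g$ to be invertible if $\kappa>d$, and $\alpha$ to be invertible if $\kappa<d$. The jumps are $c\pm\kappa$, the subspace $F_{c-\kappa}$ is the graph of $g$, and $\xi=g\alpha g$ on $U_2$. Thus
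\begin{equation}\label{E:gr}
(\gr_{c-\kappa}U,\xi)\cong(U_2,\alpha g),\qquad(\gr_{c+\kappa}U,\xi)\cong(U_1,-g\alpha).
\end{equation}
An object is \emph{of type $0$} if $c$ is its only jump and, when $d>0$, the map $\alpha$ is invertible.

\begin{Prop}\label{P:split}
An object is semistable if and only if it is a direct sum $\bigoplus_{\kappa\ge0}U^{(\kappa)}$ with $U^{(\kappa)}$ of type $\kappa$. The decomposition is unique.
\end{Prop}

\begin{proof}
Let $U$ be of type $\kappa>0$. Let $U'$ be a subobject, with $u_i=\dim U_i'$ and $n=\dim(U'\cap F_{c-\kappa})\le u_2$. Then
\[ \deg U'=(\kappa-d)(u_1-n)+(\kappa+d)(u_2-n)=(d-\kappa)(u_2-u_1)+2\kappa(u_2-n). \]
We have $n\le u_1$ if $g$ is injective, and $u_1\le u_2$ if $\alpha$ is injective. So $U$ is semistable. Type $0$ is immediate, and direct sums of semistable objects are semistable.

Conversely, let $U$ be semistable, and let $\kappa$ be the largest distance from $c$ to a jump. If $\kappa<d$, then $\ker\alpha$ is a subobject of degree at most $(\kappa-d)\dim\ker\alpha$. So $\alpha$ is injective, and by duality it is bijective. This settles the case $\kappa=0$.

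Suppose $\kappa>0$, and put $A=F_{c-\kappa}$ and $B=F_{<c+\kappa}$. These two subspaces are interchanged by duality. We construct subobjects $U'\supset A$ and $C\subset B$, also interchanged by duality, such that $U'\cap B=A$ and $U'\cap C=0$.

\emph{The case $\kappa>d$.} The subobject $A\cap\sigma A$ has degree at most $(d-\kappa)\dim(A\cap\sigma A)$, so it is zero. Put $U'=A\oplus\sigma A$ and $C=B\cap\sigma B$. Then $S(U')=0$ and $\deg U'\le0$, with equality only if $U'\cap B=A$. So $U'\cap B=A$, and $U'\cap C\subset A\cap\sigma A=0$.

\emph{The case $\kappa\le d$.} Put $A^0=A\cap U_1$. The subobject $A^0+\xi A^0$ has degree at most $-2\kappa\dim A^0$, so $A^0=0$. Let $A_2\cong A$ be the projection of $A$ to $U_2$, and put
\[ U'=\alpha^{-1}(A_2)\oplus A_2,\qquad C=(B\cap U_1)\oplus\alpha(B\cap U_1). \]
Since $\xi A\subset A$, the space $U'$ is a subobject containing $A$. The space $C$ is the dual construction. We have
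\[ \deg U'\le(\kappa-d)(\dim U_1'-\dim A)=0, \]
with equality only if $U'\cap B=A$. So $U'\cap B=A$. It follows that $U_1'\cap B\subset A^0=0$, which gives $U'\cap C=0$.

In both cases duality gives $U'+C=U$. Hence $U=U'\oplus C$ and $B=A\oplus C$, so this is a decomposition of filtered spaces. The summand $U'$ is of type $\kappa$. The summand $C$ is semistable, and its jumps are closer to $c$. We conclude by induction. Uniqueness holds because the construction recovers $U^{(\kappa)}$ from any decomposition as in the statement.
\end{proof}

\subsection{\bf A Koszul complex}
Let $Y=K/(K\cap Q)$ be the variety of $\theta$-stable filtrations whose graded pieces have the signatures of the blocks. Put $\mathcal S=Y\times\f s$. Let $\mathcal U$ be the vector bundle on $\mathcal S$ with fibre $\f u\cap\f p$. Pairing with $\xi$ defines a $J$-equivariant Koszul complex $\mathcal K=\bigwedge\mathcal U$. Its zero locus $\mathcal Z$ consists of the pairs $(F,\xi)$ which make $V$ an object. Define the line bundle
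\begin{equation}\label{E:L}
\mathcal L=\chi^{-1}\otimes\bigotimes_{k,\eps}\det(\gr_kV^\eps)^{\tau_{k,\eps}},\qquad \tau_{k,\eps}=k+\frac\eps2(\delta_k+E_{>k}-E_{<k}).
\end{equation}
We linearize the action of $J$ by the ample bundle $\mathcal N=\chi^{-2}\otimes\bigotimes_k\det(\gr_kV)^{2k}$. By the Hilbert-Mumford criterion, a point of $\mathcal Z$ lies in $\mathcal S^{ss}$ exactly when the object $V$ is semistable.

\begin{Lem}\label{L:smooth}
The scheme $\mathcal Z^{ss}$ is smooth, and $\mathcal K$ resolves $\mathcal O_{\mathcal Z^{ss}}$ on $\mathcal S^{ss}$.
\end{Lem}

\begin{proof}
Suppose that the equations of $\mathcal Z$ are not transverse at $(F,\xi)$. Then some nonzero $y\in\f u\cap\f p$ is orthogonal to $\f s$ and to $[\f k,\xi]$. So $y$ commutes with $\sigma$ and $\xi$, and its kernel and image are subobjects. Since $y$ strictly lowers $F$,
\[ \deg(\operatorname{im}y)<\deg V-\deg(\ker y). \]
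This contradicts semistability.
\end{proof}

We use the following form of the quantization theorem (\cite{T}, \cite[Theorem 3.29]{HL}). For a cocharacter $x$ of $J$ and a point $z\in\mathcal S$ fixed by $x$, put
\[ w(x,z)=(\text{sum of the negative weights on }\f j)-(\text{sum of the negative weights on }T_z\mathcal S). \]
Let $\mathcal E$ be an equivariant vector bundle. Suppose that all weights of $x$ on $\mathcal E_z$ are less than $w(x,z)$ whenever $x$ has negative weight on $\mathcal N_z$. Then $R\Gamma(\mathcal S,\mathcal E)^J=R\Gamma(\mathcal S^{ss},\mathcal E)^J$.

\begin{Prop}\label{P:quant}
If $\ell\le1$, then $R\Gamma(\mathcal S,\mathcal K\otimes\mathcal L)^J=R\Gamma(\mathcal Z^{ss},\mathcal L)^J$.
\end{Prop}

\begin{proof}
Let $\Omega$ be the largest weight of $x$ on $(\bigwedge\mathcal U\otimes\mathcal L)_z$, minus $w(x,z)$. We show that $2\Omega$ is at most the weight of $x$ on $\mathcal N_z$. Both quantities are additive over the steps of the weight filtration of $x$, and they agree for central $x$. So we may assume that $x$ has weight $1$ on a subspace $V'$ and weight $0$ on a complement $V''$. The weight on $\mathcal N_z$ is then $2\deg V'$.

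Choose a basis adapted to $x$, $\theta$ and $F$, with signs $\eps_i$ and jumps $k_i$. In the sums below, $i$ runs over $V'$ and $j$ over $V''$. Primes denote invariants of $V'$ and $V''$. The contributions to $\Omega$ are:
\begin{itemize}
\item from $\mathcal L$, the number $\deg V'+\frac12\sum_k\delta_kE_k'-\frac12\sum\eps_i\eps_j\operatorname{sgn}(k_i-k_j)$;
\item from $\mathcal U$ and the tangent space of $Y$, the number $-\sum_{k_i<k_j}\eps_i\eps_j$;
\item from $\f s$ and $\f j$, the number $\frac12(E'E''+S'S'')$, where $E'E''=\sum\eps_i\eps_j$.
\end{itemize}
The terms with $k_i\ne k_j$ cancel, and we obtain
\[ \Omega=\deg V'+\frac12\sum_k(\delta_kE_k'+E_k'E_k'')+\frac12S'S''. \]
Since $S'+S''\in\{0,-1\}$, we have $S'S''\le0$. If $n_k$ is odd, then $\delta_k=0$ and $E_k'+E_k''=\pm1$. If $n_k$ is even, then $E_k''=-E_k'$ and $|\delta_k|\le1$. In both cases the $k$-th term is $\le0$. So $\Omega\le\deg V'$. Now apply the quantization theorem to each term of $\mathcal K\otimes\mathcal L$, and use Lemma \ref{L:smooth}.
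\end{proof}

\section{\bf The Case $\ell\le1$}\label{S:small}

In this section $\ell\le1$ and $\phi$ is arbitrary. Put $Z=\bigotimes Z_k$, $A=\bigotimes A_k$ and $\Q(\e)=\HH_0(\LL Z)$. Let $\f m\subset A$ be the maximal ideal given by $\phi$.

\subsection{\bf Degeneration}

\begin{Lem}\label{L:deg}
The groups $\HH_i(\LL Z)$ are computed by a complex whose filtration is exhaustive and bounded below, and whose associated graded complex has homology $\mathbb H^{-i}(\mathcal S,\mathcal K\otimes\mathcal L)^J$. The symbols of $A_k$ and $\partial_k$ act by the corresponding polynomials in $\xi|\gr_kV$.
\end{Lem}

\begin{proof}
Let $P$ be the Bernstein functor, from $J$ to $K$, of $U(\f g)\otimes_{U(\f h)}\chi^{-1}$. Put $W=U(\f g)\otimes_{U(\f q)}Z^\sharp$ and $s=\dim(\f u\cap\f k)$. Shapiro's lemma and the Mackey isomorphism \cite{KV} give
\[ \HH_i(\LL Z)=H_{i+s}(\f g,L_K;P\otimes W). \]
Filter the standard complex by total degree in $\f p$. The graded complex is the standard complex of $\f k\ltimes\f p$, with $\f p$ abelian, with coefficients in $\gr P\otimes\gr W$. Here $\gr P$ is the space of sections of $\chi^{-1}$ on the affine variety $K\times^J\f s$, and
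\[ \gr W=U(\f k)\otimes_{U(\f q\cap\f k)}(\C[\f q\cap\f p]\otimes\tau), \]
where $\tau$ is the character of the generator of $Z^\sharp$. The symbols act by multiplication on $\C[\f q\cap\f p]$.

By Shapiro's lemma, the graded homology is the $L_K$-invariant part of the $(\f u\cap\f k)$-homology of the Koszul complex $\bigwedge(\f u\cap\f p)\otimes\gr P\otimes\tau$. Poincar\'e duality for $\f u\cap\f k$ turns degree $i+s$ into rational cohomology of $Q\cap K$ in degree $-i$, with a twist by $\det(\f u\cap\f k)$. The quotient stack of $K\times^J\f s$ by $Q\cap K$ is $\mathcal S/J$, and $\tau\otimes\det(\f u\cap\f k)$ has the exponents \eqref{E:L}.
\end{proof}

Put $r_0=\lfloor n_c/2\rfloor$ and $j_0=p_1-\sum_{k>c}p_k$. By Proposition \ref{P:split} and \eqref{E:gr}, $\mathcal Z^{ss}$ is nonempty exactly when
\begin{equation}\label{E:N}
\begin{cases}
(p_{c-\kappa},q_{c-\kappa})=(p_{c+\kappa},q_{c+\kappa})&\text{for }\kappa>d,\\
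(p_{c-\kappa},q_{c-\kappa})=(q_{c+\kappa},p_{c+\kappa})&\text{for }0<\kappa<d,\\
n_{c-d}=n_{c+d}+\ell&\text{if }d>0,\\
0\le j_0\le r_0.
\end{cases}
\end{equation}
In that case $U_1^{(0)}$ has signature $(j_0,r_0-j_0)$, and $U^{(0)}_2$ contains a subspace of signature $(r_0-j_0,j_0)$.

Fix a decomposition $V=\bigoplus U^{(\kappa)}$ with the required signatures, and let $\prod J_\kappa\subset J$ be its stabilizer. Let $\mathcal V_\kappa$ be the smooth affine variety of structures of type $\kappa$ on $U^{(\kappa)}$. By Proposition \ref{P:split}, the map
\[ J\times^{\prod J_\kappa}\prod\mathcal V_\kappa\longrightarrow\mathcal Z^{ss} \]
is a bijective morphism of smooth varieties, and hence an isomorphism. So $\mathcal Z^{ss}$ is affine. Lemma \ref{L:deg} and Proposition \ref{P:quant} now show that
\begin{equation}\label{E:conc}
\HH_i(\LL Z)=0\quad(i\ne0),\qquad \gr\Q(\e)=\bigotimes_{\kappa\ge0}\Gamma_\kappa.
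\end{equation}
Here $\Gamma_\kappa$ is the space of semi-invariants on $\mathcal V_\kappa$ for the character of $J_\kappa$ given by \eqref{E:L}. If \eqref{E:N} fails, then $\Q(\e)=0$.

\subsection{\bf The factors}
Assume \eqref{E:N}. For $\kappa>0$ with $c+\kappa$ good and $n_{c+\kappa}>0$, consider the condition
\[ (\star_\kappa)\qquad e_{c-\kappa}=\begin{cases}-(-1)^{n_{c+\kappa}}e_{c+\kappa}&\text{if }\kappa>d,\\ \phantom{-}(-1)^{n_{c+\kappa}}e_{c+\kappa}&\text{if }\kappa\le d.\end{cases} \]
For the other values of $\kappa>0$ we regard $(\star_\kappa)$ as true. If $\kappa\ne d$ and $n_{c+\kappa}$ is odd, it is part of \eqref{E:N}.

\begin{Lem}\label{L:factors}
\begin{enumerate}
\item[(a)] If $(\star_\kappa)$ holds, then $\Gamma_\kappa$ is free over $R_{c+\kappa}$ with basis $1$.
\item[(b)] Suppose that $(\star_\kappa)$ fails. If $n_{c+\kappa}$ is odd, then $\Gamma_\kappa=0$. Otherwise $\Gamma_\kappa$ is free of rank one over $R_{c+\kappa}$. A basis is the polynomial $\Delta_{e_k}$ of block $k$, for any $k=c\pm\kappa$ with $n_k$ even.
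\item[(c)] One has $\Gamma_0=\C[y_1,\dots,y_{r_0}]^{S_{j_0}\times S_{r_0-j_0}}$, where the $y_i$ are the eigenvalues of $\xi^2$ on $U_1^{(0),+}$ and $U_1^{(0),-}$. It is free of rank $\binom{r_0}{j_0}$ over $R_c$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $U=U^{(\kappa)}$. By \eqref{E:gr}, the character has exponent $\tau_{c+\kappa,\eps}-m_1$ on $U_1^\eps$, and exponent $\tau_{c-\kappa,\eps}-m_2$ on $U_2^\eps$. We simplify these using \eqref{E:N}.

If $\kappa>d$, identify $U_2$ with $U_1$ by $g$. There remains one odd endomorphism of $U_1$, and the character is $\varrho^{(\delta_{c+\kappa}+\delta_{c-\kappa})/2}$.

If $0<\kappa<d$, identify $U_2$ with $U_1$ by $\alpha$, which reverses the grading. Again there remains one odd endomorphism, and the character is $\varrho^{(\delta_{c+\kappa}-\delta_{c-\kappa})/2}$. The polynomial $\Delta_e$ of block $c-\kappa$ becomes $\pm\Delta_{-e}$. This proves (a) and (b) for $\kappa\ne d$.

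If $\kappa=d>0$, the character is
\[ \varrho^{(\delta_{c+d}-E_{c-d})/2}\ \text{ on }U_1,\qquad \varrho^{(\delta_{c-d}+E_{c+d})/2}\ \text{ on }U_2. \]
Note that $c\pm d$ are good exactly when $\ell=1$. Suppose that $n_{c+d}$ is even. Then the second character is trivial, and $\dim U_2^\pm\ge\dim U_1^\pm$. By the fundamental theorems of invariant theory, the invariants of $\GL(U_2)^\theta$ are the polynomials in $g\alpha$, with no relations. This gives (a) and (b).

Suppose that $n_{c+d}$ is odd. Then the first character is trivial. The invariants of $\GL(U_1)^\theta$ are the polynomials in $\alpha g$, modulo the single relation $\Delta_{e_{c+d}}=0$. If $(\star_d)$ holds, we get $R_{c-d}/(\Delta_+\Delta_-)\cong R_{c+d}$. If it fails, the character is $\varrho^{e_{c+d}}$ and we get $0$.

Finally let $\kappa=0$. If $d=0$, the character is trivial. If $d>0$, it is trivial once $U_2$ is identified with $U_1$ by $\alpha$. In both cases the invariants are those of $\xi^2|U_1$ under $\GL(U_1)^\theta$.
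\end{proof}

Put $B=\bigotimes_{k\ge c}A_k$. It follows that $\Q(\e)$ is either zero or free of rank $\binom{r_0}{j_0}$ over $B$. We next find how the other $A_k$ act. For a monic polynomial $f$, put $f^*(\lambda)=(-1)^{\deg f}f(2c-\lambda)$. For $\kappa>0$, put $g_\kappa=(\lambda-m_2)^\ell f^*_{c+\kappa}$ if $\kappa=d$, and $g_\kappa=f_{c+\kappa}^*$ otherwise. By \eqref{E:N}, $\deg g_\kappa=\deg f_{c-\kappa}$.

\begin{Lem}\label{L:support}
For every $\kappa>0$, the identity $f_{c-\kappa}=g_\kappa$ holds on $\Q(\e)$.
\end{Lem}

\begin{proof}
Let $\overline B$ be an algebraic closure of the fraction field of $B$. Since $\Q(\e)$ is free over $B$, we may work in the image $\mathcal R$ of $A\otimes_B\overline B$ in the endomorphisms of $\Q(\e)\otimes_B\overline B$. This is a finite-dimensional commutative $\overline B$-algebra.

Lemma \ref{L:inf} gives $(\lambda-m_1)^\ell\prod f_k=(\lambda-m_2)^\ell\prod f_k^*$. Cancelling $f_c=f_c^*$, and also the linear factors if $d=0$, we get
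\[ \prod g_\kappa^*\prod f_{c-\kappa}=\prod g_\kappa\prod f^*_{c-\kappa}. \]
The roots of $g_\kappa$ are the transcendental elements $c-\kappa\pm\nu_i$, where the $\nu_i$ belong to block $c+\kappa$, together with at most two copies of $c-\kappa$. So all the $g_\kappa$ and $g^*_{\kappa'}$ are pairwise coprime. Comparing degrees gives $\prod f_{c-\kappa}=\prod g_\kappa$.

Now reduce modulo a maximal ideal of $\mathcal R$. The roots of $f_{c-\kappa}$ are symmetric about $c-\kappa$, so the transcendental roots of $g_\kappa$ must be roots of $f_{c-\kappa}$. If one further root of $f_{c-\kappa}$ remains, it is $c-\kappa$ by symmetry. Two roots can remain only for $\kappa=d$, and they are then $m_2,m_2$ by elimination. So $f_{c-\kappa}\equiv g_\kappa$ modulo every maximal ideal.

Hence $g_\kappa$ is coprime to $f_{c-\kappa'}$ in $\mathcal R[\lambda]$ for $\kappa'\ne\kappa$. It therefore divides $f_{c-\kappa}$, and the two are equal.
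\end{proof}

\subsection{\bf Multiplicities}

\begin{Prop}\label{P:small}
Let $\Lambda'\subset\Lambda(\phi)$. If \eqref{E:N} fails, then all $\HH_i(I(\phi,\e;\Lambda'))$ vanish. Suppose that \eqref{E:N} holds. Then $\HH_0(I(\phi,\e;\Lambda'))=0$ unless
\begin{itemize}
\item $\phi$ satisfies condition \textup{(1)} of Theorem \ref{T:main}, and
\item $(\star_\kappa)$ holds whenever $n_{c+\kappa}$ is odd or one of $c\pm\kappa$ lies in $\Lambda'$.
\end{itemize}
In that case its dimension is $\binom{r_0}{j_0}$ if $c\notin\Lambda'$. If $c\in\Lambda'$, the dimension is $\binom{r_0-1}{j_0-1}$ for $e_c=1$, and $\binom{r_0-1}{j_0}$ for $e_c=-1$.
\end{Prop}

\begin{proof}
Resolve the inducing module using Lemma \ref{L:limit} and Koszul complexes. Then \eqref{E:conc} gives the first assertion, and also
\[ \HH_0(I(\phi,\e;\Lambda'))=\Q(\e)\Big/\Bigl(\f m\Q(\e)+\sum_{k\in\Lambda'}\partial_k\Q(\e^k)\Bigr). \]
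By Lemma \ref{L:support}, $\Q(\e)/\f m\Q(\e)=0$ unless the identities $f_{c-\kappa}=g_\kappa$ hold at $\f m$. Given \eqref{E:N}, these identities are condition (1). When they hold and $\Q(\e)\ne0$, this fibre has dimension $\binom{r_0}{j_0}$. By Lemma \ref{L:factors}, $\Q(\e)=0$ exactly when $(\star_\kappa)$ fails for some $\kappa$ with $n_{c+\kappa}$ odd.

Let $k=c\pm\kappa\in\Lambda'$ with $\kappa>0$. If $(\star_\kappa)$ fails for $\e$, then the symbol of $\partial_k:\Q(\e^k)\to\Q(\e)$ is surjective by Lemma \ref{L:factors}. So $\partial_k$ is surjective and the quotient vanishes. If $(\star_\kappa)$ holds for $\e$, then it fails for $\e^k$. In that case
\[ \partial_k\Q(\e^k)=\partial_k\partial_k\Q(\e)\subset\f m\Q(\e), \]
and $k$ imposes no further relation.

Finally let $c\in\Lambda'$, which forces $d>0$. On $\Gamma_0$ the symbol of $\partial_c$ is, up to sign, the product of the $y_i$ belonging to $U_1^{(0),e_c}$. It is injective, so the graded module of $\Q(\e)/\partial_c\Q(\e^c)$ is the cokernel of the symbol. Let $B'\subset B$ be obtained by omitting the last generator of $A_c$. The cokernel is free over $\gr B'$, of rank $\binom{r_0-1}{j_0-1}$ or $\binom{r_0-1}{j_0}$ according as $e_c=1$ or $-1$. We may take the omitted generator to be $\partial_c\partial_c$, which lies in $\f m$ and kills the quotient. So the fibre at $\f m$ has this rank as its dimension.
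\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} for $\ell\le1$]
Take $\Lambda'=\Lambda(\phi)$. Condition (2) is empty. Under condition (1), the proposition requires $(\star_\kappa)$ for exactly the $\kappa$ listed in (3). Modulo $2$, the number $n_{>c-\kappa}-n_{>c+\kappa}$ is $n_{c+\kappa}+\ell$ if $\kappa>d$, and $n_{c+\kappa}$ if $\kappa\le d$. So $(\star_\kappa)$ is the equation in (3). Conditions (1) and (3) imply the first three lines of \eqref{E:N}. If the last line fails, then $\binom rj=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:all}]
The space $Lin(\pi(\phi,\eta))$ embeds in $Lin(I(\phi,\eta))$. The signatures of $U_1^{(0)}$ and $U_2^{(0)}$ show that $j_0\le u$ and $r_0-j_0\le v$. This gives the necessary conditions and the upper bound.

Remove a subspace of signature $(u,v)$ from $V_1$, and one of signature $(v,u)$ from $V_2$. Since $\ell\le1$, what remains of $V_1$ and $V_2$ is definite of one sign $\eps$, with dimensions $n$ and $n+\ell$ for some $n$. Take $\phi$ to be the sum of
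\begin{itemize}
\item $u+v$ pairs $\omega_{c,\nu}\oplus\omega_{c,-\nu}$, with $\nu$ nonzero and imaginary;
\item $n$ distinct pairs $\omega_{c+\kappa,0}\oplus\omega_{c-\kappa,0}$, with $c+\kappa$ good and $\kappa>d$;
\item the character $\widetilde\mu_2$, if $\ell=1$.
\end{itemize}
Take all $e_k=\eps$. This representation is tempered, and it has $r=u+v$ and $j=u$.
\end{proof}

\section{\bf The General Case}\label{S:general}

\subsection{\bf Two lemmas}
Let $F$ be any $\theta$-stable filtration, and let $Z$ be an $(\f l,L_K)$-module. The group $J$ has finitely many orbits on $Y=K/(K\cap Q)$. When considering an orbit $O$, we take $F\in O$, write $J\cap Q=M\ltimes U_O$ with $M$ reductive, and put
\[ s_O=\operatorname{codim}O+\dim U_O. \]

\begin{Lem}\label{L:mackey}
The complex computing $\HH_*(\LL Z)$ is a successive extension of complexes indexed by the orbits. The homology in degree $i$ of the term of $O$ is the abutment of a spectral sequence starting from
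\[ H_{i+s_O}\bigl(\f h\cap\f q,M;Z^\sharp\otimes\chi^{-1}\otimes\operatorname{Sym}^m(\f g/(\f h+\f q))\bigr),\qquad m\ge0. \]
\end{Lem}

\begin{proof}
Put $W=U(\f g)\otimes_{U(\f q)}Z^\sharp$. We use the duality theorem in the form proved by Oshima \cite{O}. Let $K'\subset G$ be reductive, with orbit $i:Y'\to G/Q$ through the base point and stabilizer $M'\ltimes U'$. Tensor the $\mathcal D$-module $i_+\mathcal O_{Y'}$ with the sheaf associated with $Z^\sharp\otimes\det(\f g/\f q)^{-1}$. The theorem says that the $n$-th cohomology of the resulting sheaf is the derived Bernstein functor of $W$, from $M'$ to $K'$, in degree $\dim U'-n$.

For $K'=K$ this sheaf computes $\LL Z$. Filter it by local cohomology along the $J$-orbits. The local cohomology of $i_+\mathcal O_Y$ along $O$ is the direct image of $\mathcal O_O$, placed in degree $\operatorname{codim}O$. So the theorem for $K'=J$, together with Shapiro's lemma, identifies the term of $O$ with $H_{i+s_O}(\f h,M;W\otimes\chi^{-1})$.

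By the Poincar\'e-Birkhoff-Witt theorem, the $\f h$-module $W$ has an increasing filtration with quotients $U(\f h)\otimes_{U(\f h\cap\f q)}(Z^\sharp\otimes\operatorname{Sym}^m(\f g/(\f h+\f q)))$. Shapiro's lemma finishes the proof.
\end{proof}

For the nilradical $\f n$ of a $\theta$-stable parabolic subalgebra, put
\[ \mathsf r_{\f n}(Z)=H_*(\f n,Z)\otimes(\det\f n)^{-1/2}. \]
This functor preserves finite length. By the Casselman-Osborne theorem, it distributes the entries of the infinitesimal character of $Z$ among the factors of the Levi subalgebra \cite{V,KV}.

Let $t$ be good, let $X$ be a line of sign $\eps$ in the block $D$ of index $t$, and put $\f n_X=\Hom(D/X,X)$. Write $\mathsf D^\eps$ for the part of $\mathsf r_{\f n_X}$ on which $\GL(X)$ has weight $t$. Let $Z_t'$ be the module of the block of index $t$, dimension $n_t-1$ and sign $-e_t$. Thus the top letter of the word has been deleted.

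\begin{Lem}\label{L:der}
If $\eps=-e_t$, or if $\omega_{t,0}\not\subset\phi$, then $\mathsf D^\eps(Z_t/\f m_tZ_t)=0$. Otherwise it is $Z_t'/\f m_t'Z_t'$ in degree $\dim(\f n_X\cap\f k)$, with a second copy in the next degree when $n_t$ is even. Here $\f m_t'$ is obtained by deleting one summand $\omega_{t,0}$.
\end{Lem}

\begin{proof}
Let $\f b=\f l'\oplus\f n_X$ be the stabilizer of $X$, and put $\tau=\det^t\varrho^{\delta_t/2}$. The $\f b$-module $Z_t$ is filtered by the modules induced from $\tau\otimes\operatorname{Sym}^m(\f n_X^-\cap\f p)$ on $\f b\cap\f k$. The $\f n_X$-homology of such a module is induced from its $(\f n_X\cap\f k)$-homology.

The largest $\GL(X)$-weight therefore occurs only for $m=0$ and in degree $\dim(\f n_X\cap\f k)$. That part of $\mathsf r_{\f n_X}(Z_t)$ is the $\f l'$-module induced from
\[ \tau\otimes\det(\f n_X\cap\f k)^{1/2}\otimes\det(\f n_X\cap\f p)^{-1/2}. \]
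This character has weight $t+\frac\eps2(\delta_t+E_t-\eps)$ on $X$, and it is $\det^t\varrho^{(\delta_t-\eps)/2}$ on $D/X$. Since $\delta_t+E_t=e_t$, we get $\mathsf D^\eps Z_t=Z_t'$ for $\eps=e_t$, and $\mathsf D^\eps Z_t=0$ for $\eps=-e_t$.

The ring $A_t$ acts through $f_t=(\lambda-t)f_t'$. This identifies $A_t'$ with $A_t$ if $n_t$ is odd, and with $A_t/(\prod\nu_i^2)$ if $n_t$ is even. Now use the Koszul resolution of $Z_t/\f m_tZ_t$.
\end{proof}

\subsection{\bf Removing one line}
In the next proposition we do not assume $m_1\ge m_2$.

\begin{Prop}\label{P:peel}
Suppose that $\ell\ge1$, that $t=\min\Ch$ satisfies $t<c$ and $t\notin\Lambda'$, and that $\phi$ satisfies \eqref{E:g1} and \eqref{E:g2}. Then $\HH_*(I(\phi,\e;\Lambda'))=0$ unless $\omega_{t,0}\subset\phi$ and $V_2$ contains a line $X$ of sign $\eps=e_t$.

In that case put $\overline V=V/X$, and let $\overline\chi$ have exponents $(m_1-\frac12,m_2+\frac12)$. Let $\overline\phi=\phi-\omega_{t,0}$, and let $\overline\e$ be obtained by deleting the top letter of block $t$. Then $\HH_*(I(\phi,\e;\Lambda'))$ and $\HH_*(I(\overline\phi,\overline\e;\Lambda'))$ either both vanish or have isomorphic lowest nonzero groups. The degree of the first group exceeds that of the second by
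\begin{equation}\label{E:shift}
\tfrac12\bigl(\ell-1+\eps(\overline E_{\le t}-\overline E_{>t})\bigr),
\end{equation}
where the $\overline E_k$ belong to $(\overline\phi,\overline\e)$.
\end{Prop}

The new data have the same centre $c$ and the same good numbers, and their chain is $\Ch\setminus\{t\}$. Twisting by $\det^{1/2}$ makes the exponents of $\overline\chi$ integral again.

\begin{proof}
By induction in stages, the module is $\LL(Z)$ for the three-step filtration $F_{<t}\subset F_t\subset V$, with
\[ Z=Z_<\otimes(Z_t/\f m_tZ_t)\otimes Z_>. \]
Here $Z_<$ and $Z_>$ have finite length, and are induced from the blocks below and above $t$. By \eqref{E:g1}, $t$ is not an entry of their infinitesimal characters. We apply Lemma \ref{L:mackey} to this filtration.

\emph{Step 1: a weight estimate.} Fix an orbit, and put $V'=F_t\cap\sigma F_t$ and $\overline V=V/V'$. Split the filtrations $F$ and $\sigma F$ simultaneously, compatibly with $\theta$ and $\sigma$. This gives $V=V'\oplus\overline V$, and the projector $x$ onto $V'$ is central in $\f m_O=\operatorname{Lie}M$. Only $x$-weight zero can contribute to the homology.

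Put $\f n=\Hom(\overline V,V')$. The algebra $\f h\cap\f q$ preserves $V'$, so $\f n\cap\f h\cap\f q$ is an ideal in it, with a complement of weight zero. Since $\overline F_t\cap\sigma\overline F_t=0$, every map $\overline F_t\to V'$ extends to a $\sigma$-equivariant map $\overline V\to V'$. This has two consequences:
\begin{itemize}
\item $\f n=\f n^\sigma+(\f n\cap\f u)$, so the weights of $x$ on $\f g/(\f h+\f q)$ are $\le0$;
\item $\f n\cap\f h\cap\f q$ surjects onto $\f n\cap\f l$, with kernel $\f n_0=\f n^\sigma\cap\f u$.
\end{itemize}
Let $\f u^0$ be the weight zero part of $\f u$. The weight $-1$ part of $\f u$ is dual to $\f n/(\f n\cap\f q)$. Together with the first consequence, this gives
\begin{equation}\label{E:dets}
\det\f n_0\cdot\det(\f n\cap\f l)^{1/2}\cdot(\det\f u)^{-1/2}=\det\f n^\sigma\cdot(\det\f n)^{-1/2}\cdot(\det\f u^0)^{-1/2}.
\end{equation}
Let $w$ be the largest weight of $x$ on $\mathsf r_{\f n\cap\f l}(Z)$. By the Hochschild-Serre spectral sequence and \eqref{E:dets}, every weight in the homology of $\f n\cap\f h\cap\f q$ is at most
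\[ \Omega=w+\tfrac12S(V')S(\overline V)-\chi(x). \]
This bound can be attained only on $\bigwedge^{\rm top}\f n_0$, and only on the weight zero part of the symmetric algebra.

The number $w$ is a sum of $\dim V'$ entries $k+\nu$ with $k\le t$. These entries form the infinitesimal character of a Harish-Chandra module of a product of unitary groups. So they can be grouped into good numbers and pairs with integral sum. By \eqref{E:g1} and \eqref{E:g2}, we get $w\le t\dim V'$. Put $u_i=\dim(V'\cap V_i)$ and $S'=u_1-u_2$. Since $t=m_2-\frac{\ell-1}2$,
\begin{equation}\label{E:est}
\Omega\le-2(c-t)u_1-\tfrac12S'(S'+1).
\end{equation}
So the orbit contributes only if $V'=0$, or if $V'$ is a line $X\subset V_2$ and $w=t$. In the second case $X\not\subset F_{<t}$, because $t$ is not an entry of the infinitesimal character of $Z_<$.

\emph{Step 2: the case $V'=0$.} Here $\f g=\f h+\f q$. Write $V=F_t\oplus\sigma F_t\oplus V^\circ$, with $V^\circ$ stable under $\sigma$ and $\theta$. The algebra $\f h\cap\f q$ has an ideal $\f h^\circ\ltimes\f n^\circ$, where $\f h^\circ=\f{gl}(V^\circ)^\sigma$. The algebra $\f n^\circ$ maps isomorphically onto the nilradical $\Hom(V^\circ,\sigma F_t)$ in $\f{gl}(V/F_t)$. This ideal acts only on $Z_>$ and on the twisting characters.

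The twists $(\det\f u)^{-1/2}$ and $(\det\f n^\circ)^{1/2}$ cancel on $\GL(V^\circ)$. So the homology of the ideal is computed from $\HH_*(\mathsf r_{\f n^\circ}(Z_>))$ for the space $V^\circ$, with the same $m_1$, $m_2$ and $\ell$. This vanishes by Lemma \ref{L:inf}, because $t\in\Ch$ is not an entry of the infinitesimal character of $Z_>$. So the orbit does not contribute.

\emph{Step 3: the case $V'=X$.} For each sign $\eps$ of $X$ there is at most one such orbit $O$. It corresponds to the open orbit $\overline O$ for $\overline V$, defined by $\overline F_t\cap\sigma\overline F_t=0$. The weight zero part of $\f g/(\f h+\f q)$ vanishes. On $\GL(V_1)\times\GL(V_2/X)$ we have
\[ \chi^{-1}\cdot\det\f n^\sigma\cdot(\det\f n)^{-1/2}=\overline\chi^{\,-1}. \]
By Step 1 and \eqref{E:dets}, the term of $O$ is therefore, up to a shift, the term of $\overline O$ for
\[ Z_<\otimes\mathsf D^\eps(Z_t/\f m_tZ_t)\otimes Z_>. \]
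By Lemma \ref{L:der}, only $\eps=e_t$ can contribute.

Next apply Step 1 to $\overline V$, with the same threshold $t$. Now $t$ is one less than $\overline m_2-\frac{\overline\ell-1}2$, and \eqref{E:est} becomes
\[ \Omega\le-u_2-(2(c-t)-1)u_1-\tfrac12S'(S'+1). \]
Since $c-t\ge\frac12$, this is negative whenever $V'\ne0$. So $\overline O$ is the only orbit which contributes for $\overline V$. With Lemma \ref{L:der}, this identifies the lowest homology groups.

\emph{Step 4: the shift.} The shift is $\dim\f n_0+\dim(\f n\cap\f l\cap\f k)-s_O+s_{\overline O}$. We have
\begin{gather*}
\dim U_O-\dim U_{\overline O}=\dim(\f n_0\cap\f k)+\dim(\f n\cap\f l\cap\f k),\\
\operatorname{codim}O=\dim(\f n^{-\sigma}\cap\f u\cap\f k),\qquad\operatorname{codim}\overline O=0.
\end{gather*}
The space $\f n\cap\f u$ consists of the maps $\overline V\to X$ which kill $\overline F_t$. So the shift equals
\[ \dim(\f n_0\cap\f p)-\dim(\f n^{-\sigma}\cap\f u\cap\f k)=(\dim\overline V_2^{\,-\eps}-\dim\overline F_t^{\,-\eps})-(\dim V_1^\eps-\dim\overline F_t^{\,\eps}). \]
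This is \eqref{E:shift}.
\end{proof}

Complex conjugation gives the mirror statement for $t=\max\Ch>c$. In it the bottom letter $\bar e_t$ is deleted, the new exponents are $(m_1+\frac12,m_2-\frac12)$, and the inequalities in the subscripts of \eqref{E:shift} are reversed.

\subsection{\bf Proof of Theorem \ref{T:main} for $\ell\ge2$}
Let $\phi$ be generic and put $\Lambda'=\Lambda(\phi)\setminus\Ch$. Remove the elements of $\Ch$ below $c$, starting from the bottom. Then remove those above $c$, starting from the top. We reach data $(\phi',\e';\Lambda')$ with
\[ \ell'=\#(\Ch\cap\{c\})\le1,\qquad d'=\max(d-\ell/2,0). \]
If a required character $\omega_{t,0}$ is missing, then the homology vanishes and (1) fails. If $V_2$ lacks a required line, the homology vanishes as well. In that case (1), (3) and $0\le j\le r$ cannot all hold, because by \eqref{E:N} they would determine a nonnegative signature for what remains of $V_2$.

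By Proposition \ref{P:small}, the homology also vanishes unless the reduced data satisfy \eqref{E:N}. Assume that they do. We claim that the total shift is
\begin{equation}\label{E:h}
h=\#\{(t,t'):t,t'\in\Ch,\ t<t',\ e_t\ne\bar e_{t'}\}.
\end{equation}

Put $\eps_t=e_t$ for $t\le c$ and $\eps_t=\bar e_t$ for $t\ge c$. These agree when $c\in\Ch$, since $n_c$ is then odd. Put $E_k^0=E_k-\eps_k$ for $k\in\Ch$, and $E_k^0=E_k$ otherwise. Adding the shifts \eqref{E:shift}, with $t,t'$ running over $\Ch$, gives
\[ h=\sum_{t<t'}\frac{1-\eps_t\eps_{t'}}2+\sum_{t<c}\frac{\eps_t}2(E^0_{\le t}-E^0_{>t})+\sum_{t>c}\frac{\eps_t}2(E^0_{\ge t}-E^0_{<t}). \]
By \eqref{E:N}, we have $E^0_{c+\kappa}=E^0_{c-\kappa}$ for $\kappa>d'$, and the $E^0_k$ with $|k-c|\le d'$ sum to zero. So the term of $t<c$ in the second sum is $-\eps_t\sum_{t<k<c-d'}E^0_k$. Only $k\in\Ch$ contribute to it, and for these $\bar e_k=\eps_k+2E_k^0$. The effect is to replace $\eps_t\eps_k$ by $e_t\bar e_k$ in the first sum, for $t<k<c$. The third sum does the same for pairs above $c$. This proves \eqref{E:h}.

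In particular $h\ge0$. So $\HH_0(I(\phi,\e;\Lambda'))$ vanishes if $h>0$, and it equals $\HH_0(I(\phi',\e';\Lambda'))$ if $h=0$. Since $n_{t+1/2}$ is even, we have $\eta(t)\eta(t+1)=-e_t\bar e_{t+1}$. Hence $h=0$ exactly when condition (2) holds.

If (2) holds for $\e$, then it fails for $\e^k$ for each $k\in\Lambda(\phi)\cap\Ch$, because $\ell\ge2$. So \eqref{E:coker} gives
\[ \HH_0(I(\phi,\eta))=\begin{cases}\HH_0(I(\phi',\e';\Lambda'))&\text{if (2) holds,}\\0&\text{otherwise.}\end{cases} \]

It remains to translate Proposition \ref{P:small}. Condition (1) for $\phi'$ is condition (1) for $\phi$. Let $\eta'$ correspond to $\e'$. Counting the deleted letters gives
\[ \eta'(c+\kappa)\eta'(c-\kappa)=(-1)^{\#((\Ch\setminus\{c\})\cap[c-\kappa,c+\kappa])}\,\eta(c+\kappa)\eta(c-\kappa). \]
So $(\star_\kappa)$ for the reduced data is the equation in (3). The proposition requires it for all the $\kappa$ listed in (3), except possibly when both $c\pm\kappa$ lie in $\Ch$. In that case the equation reads $\eta(c+\kappa)\eta(c-\kappa)=(-1)^{2\kappa}$, which follows from (2).

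Finally, the reduced data have
\[ r_0=\lfloor n_c/2\rfloor,\qquad j_0=p_1-\sum_{k>c}p_k+\#\{t\in\Ch:t>c,\ \bar e_t=1\}, \]
and $c\in\Lambda'$ if and only if $c\in\Lambda(\phi)$. So the dimension is $\binom rj$. This completes the proofs of Theorems \ref{T:main} and \ref{T:intro}. \qed

\end{document}
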